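\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Ou}{\mathcal O}
\newcommand{\Py}{\mathbb P}
\newcommand{\Kb}{\overline{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\title{Geometrically elliptic quartics in characteristic three\\ via an elementary descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borelli, Moreira and Salom\~ao classified the regular curves of genus $3$, over a separably closed field $K$ of characteristic $3$, which over $\Kb$ become integral, non-hyperelliptic and of geometric genus $1$. We give a short proof of the whole classification: the three families of normal forms, the converse, and the list of isomorphisms. A length count shows that the canonical quartic has two cusps, both defined over $K^{1/3}$. Completing a square puts its equation in the form $f=F^2+L^3M$ over that field. Since cubes of elements of $K^{1/3}$ lie in $K$, the congruence $Ff\equiv F^3 \pmod{L^3}$ then forces $F$ and $M$ to be defined over $K$.
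\end{abstract}

\section{Introduction}

Zariski \cite{Z} observed that, in positive characteristic, all the fibers of a fibration between smooth varieties may be singular, contrary to Bertini's theorem. For a fibration by curves, the generic fiber is then a regular but non-smooth curve over an imperfect field $K$. The simplest instance in characteristic three is $y^2=x^3-t$ with $t\notin K^3$, which underlies the quasi-elliptic fibrations of Bombieri and Mumford \cite{BM}.

By a theorem of Tate \cite{T}, geometrically integral curves of this kind and of genus three exist only in characteristic at most seven. Characteristics seven and five were studied by Stichtenoth \cite{Sti} and by St\"ohr and Villela \cite{SV}, and characteristic two by Hilario and St\"ohr \cite{HS1,HS2}. In characteristic three, Salom\~ao \cite{Sa1,Sa2} studied geometric genus zero. Borelli, Moreira and Salom\~ao \cite{BMS} settled the non-hyperelliptic case of geometric genus one over a separably closed field. They proved that these curves are exactly the members of three explicit families of plane quartics (Definition \ref{families} below), and they determined the isomorphisms between them \cite[Theorems 6.11, 6.12 and 6.14]{BMS}.

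Their proof is the only one known to us. Its central point is an equation of the shape $F^2+L^3M$, where $F$ is a conic over $K$, $M$ is a line over $K$ and $L$ is a line over $K^{1/3}$ \cite[Proposition 6.7]{BMS}. To reach it they develop a Cartier-type descent theorem for connections, a theory of semigroups and differential degrees, a comparison of canonical sheaves, and a study of divisors on forms of a triple line. Here we obtain the same equation directly from the quartic polynomial. Those general theories are neither used nor reproved. There are three steps.
\begin{enumerate}
\item To show that the non-smooth points are two cusps of degree three;
\item To write the equation as $F^2+L^3M$ over $K^{1/3}$, and to descend $F$ and $M$ to $K$;
\item To put the pair $(F,M)$ in normal form, and to compute its stabilizer.
\end{enumerate}

Section \ref{local} carries out the first step, whose conclusion is obtained in \cite{BMS} from \cite[Remark 4.1]{Sa1} and the theory of differential degrees. We use instead Schr\"oer's observation that the Tjurina number at a regular non-smooth point is divisible by the characteristic (\cite[Section 3]{Sch}; see also \cite[Proposition 4.4]{IIL}), and we include its short proof.

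Section \ref{descent} carries out the second step. Over $\mathbb C$, the expression $F^2+L^3M$ of a bicuspidal quartic is known as a visible torus decomposition; see Oka \cite{O} and Kawashima and Yoshizaki \cite[Theorem 1]{KY}. What we add is that in characteristic three it descends from $K^{1/3}$ to $K$ by a few lines of linear algebra.

Section \ref{structure} contains the classification, in Theorems \ref{converse}, \ref{normal} and \ref{iso}. This last step follows the plan of \cite[Section 6.2]{BMS}, including the use of $F$ to test regularity, with all proofs supplied. Beyond textbook facts on fields and plane curves, the only result we quote is the canonical embedding theorem (Remark \ref{canonical}), which is also quoted in \cite{BMS}.

\section{Local properties at the non-smooth points}\label{local}

Throughout the paper $K$ is a separably closed field of characteristic three. In particular, neither $K$ nor $K^{1/3}$ has a quadratic extension. For a curve $C$ over $K$ we write $C^{\Kb}$ for its base extension to $\Kb$. Since $\Kb|K$ is purely inseparable, exactly one point of $C^{\Kb}$ lies over each closed point $P$ of $C$, and we call it $P$ as well. The degree $\deg P=[\mathbf k(P):K]$ is a power of $3$, and $\mathbf k(P)\subset K^{1/3}$ when $\deg P=3$. In this section we determine the singularities of the curves to be classified.

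\begin{defn}
A complete curve $C$ over $K$ is \emph{admissible} if it is regular of arithmetic genus three, and $C^{\Kb}$ is an integral non-hyperelliptic curve whose normalization has genus one.
\end{defn}

\begin{Remark}\label{canonical}
The dualizing sheaf of a complete integral Gorenstein curve of arithmetic genus at least two, over an algebraically closed field, is very ample if and only if the curve is non-hyperelliptic (see \cite[Theorem 1.6]{H} or \cite[Theorem 3.3]{Sto}). A regular curve is Gorenstein, dualizing sheaves commute with field extensions, and very ampleness can be tested over $\Kb$. Hence $\omega_{C/K}$ embeds an admissible curve $C$ as a quartic in $\Py^2_K$.

Conversely, every plane quartic is canonically embedded, by adjunction. So a geometrically integral quartic is non-hyperelliptic over $\Kb$, and every $K$-isomorphism between two such quartics is induced by an element of $\mathrm{GL}_3(K)$.
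\end{Remark}

By a \emph{cusp} we mean a singularity formally isomorphic to $v^2=u^3$.

\begin{prop}\label{cusps}
An admissible quartic $C$ has exactly two non-smooth points. Each of them has degree three and is a cusp of $C^{\Kb}$.
\end{prop}

\begin{proof}
The $\delta$-invariants of the singularities of $C^{\Kb}$ add up to $3-1=2$. Let $P$ be one of them. It has a single branch, because the valuation of $\Ou_{C,P}$ extends uniquely to the purely inseparable extension $\Kb(C)$ of $K(C)$. Its multiplicity $m$ is $2$, because $m(m-1)/2\le\delta_P\le 2$. By Weierstrass preparation and completing the square, it has a formal equation $v^2=u^n$. Here $n$ is odd and $\delta_P=(n-1)/2$, so $n=3$ or $n=5$.

Let $g\in K[x,y]$ be an affine equation of $C$ near $P$, and let $J=\Ou_{C,P}/(g_x,g_y)$. Then $J\otimes_K\Kb$ is the Tjurina algebra of the singularity, that is,
\[
J\otimes_K\Kb\simeq \Kb[[u,v]]/(v^2-u^n,\ v,\ nu^{n-1}).
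\]
So $\dim_KJ=3$ if $n=3$, and $\dim_KJ=4$ if $n=5$. On the other hand, $\dim_K J=\operatorname{length}(J)\cdot\deg P$. Moreover $\deg P\ne1$, since at a rational point regularity is equivalent to the Jacobian criterion. As $\deg P$ is a power of $3$, we conclude that $n=3$ and $\deg P=3$. Thus $\delta_P=1$, and there are two such points.
\end{proof}

\section{Descent of the equation from $K^{1/3}$ to $K$}\label{descent}

In this section we attach a conic and a line over $K$ to each admissible quartic. We use the same letter for a form and for the plane curve it defines.

\begin{prop}\label{equation}
Let $f\in K[x,y,z]$ define an admissible quartic with non-smooth points $P$ and $Q$. Then there are a quadratic form $F$ over $K$, a linear form $M$ over $K$ and a linear form $L$ over $K^{1/3}$ such that
\[
f=F^2+L^3M\qquad\text{and}\qquad F\cap L=\{P,Q\}.
\]
These conditions determine $F$ up to sign, and $L$ and $M$ up to scalars.
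\end{prop}

\begin{proof}
\emph{Existence over $K^{1/3}$.} By Proposition \ref{cusps} there are coordinates $u,v,w$ over $K^{1/3}$ in which $P=(1:0:0)$ and $Q=(0:1:0)$. Both points are singular, so $f$ has degree at most two in each of $u$ and $v$. Since $w\nmid f$, the coefficient of $u^2v^2$ is nonzero, and we make it $1$ by rescaling $u$.

The coefficient of $u^2$, a form in $v$ and $w$, is the tangent cone at the cusp $P$. It is therefore a square $(v+\beta w)^2$, with $\beta\in K^{1/3}$. Likewise the coefficient of $v^2$ is a square $(u+\alpha w)^2$. Taking $u+\alpha w$ and $v+\beta w$ as new coordinates, we may assume $\alpha=\beta=0$. Then, for some constant $b$ and some linear form $N$,
\[
f=u^2v^2+2b\,uvw^2+w^3N=(uv+bw^2)^2+w^3(N-b^2w).
\]
We take $F=uv+bw^2$, $L=w$ and $M=N-b^2w$.

\emph{Descent.} Return to the coordinates $x,y,z$. Choose a $K$-linear map $\rho\colon K^{1/3}\to K$ with $\rho(1)=1$. Applied to coefficients, it gives a $K[x,y,z]$-linear projection of $K^{1/3}[x,y,z]$ onto $K[x,y,z]$. The forms $f$, $F^3$ and $L^3$ have coefficients in $K$. Hence
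\[
Ff=F^3+L^3FM\qquad\text{gives}\qquad \rho(F)f=F^3+L^3\rho(FM).
\]
Subtracting, we see that $L^3$ divides $(F-\rho(F))f$. Since $L\nmid f$, the cubic form $L^3$ divides the quadratic form $F-\rho(F)$, and so $F=\rho(F)$. Now $L^3M=f-F^2$ is fixed by $\rho$, whence $M=\rho(M)$.

\emph{Uniqueness.} Let $f=F_1^2+L_1^3M_1$ be a second such expression. Both $L$ and $L_1$ define the line through $P$ and $Q$, so they are proportional and $L^3$ divides $(F-F_1)(F+F_1)$. As $L\nmid F$, it is impossible that $L$ divides both factors. So $L^3$ divides one of them, which must be zero. Thus $F_1=\pm F$ and $L_1^3M_1=L^3M$.
\end{proof}

\section{The structure of admissible curves}\label{structure}

In this section we deduce the classification from the relative position of the conic $F$ and the line $M$.

\subsection{The three families of quartics}

\begin{defn}\label{families}
For $a\in K^*$ and distinct $t_1,t_2\in K^{1/3}\setminus K$, consider the following quartics.
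\begin{itemize}
\item[$\mathcal C_0$:] $a(x^2-yz)^2+\big((t_1^2-t_2^2)x+(t_2-t_1)y+(t_1t_2^2-t_2t_1^2)z\big)^3x$, with $a\neq-(t_1^2-t_2^2)^3$;
\item[$\mathcal C_1$:] $a(x^2-yz)^2+\big((t_1^2-t_2^2)x+(t_2-t_1)y+(t_1t_2^2-t_2t_1^2)z\big)^3z$;
\item[$\mathcal C_2$:] $a(xy)^2+(t_1x+t_2y-t_1t_2z)^3z$.
\end{itemize}
\end{defn}

These are the families of \cite{BMS}, where the necessary condition $a\ne0$ is left implicit. Each equation has the shape $aF^2+L^3M$, where $(F,M)$ is respectively
\begin{equation}\label{pairs}
(x^2-yz,\ x),\qquad (x^2-yz,\ z),\qquad (xy,\ z),
\end{equation}
and $L$ is the line through the following two points of $F$:
\begin{equation}\label{points}
(t_1:t_1^2:1),\ (t_2:t_2^2:1)\ \text{ for }\mathcal C_0\text{ and }\mathcal C_1,\qquad
(0:t_1:1),\ (t_2:0:1)\ \text{ for }\mathcal C_2.
\end{equation}

\begin{lemm}\label{jacobian}
Let $f=aF^2+L^3M$, where $a\in K^*$ and $F,L,M$ are nonzero forms of degrees $2,1,1$ over $\Kb$. The singular points of $f$ that lie on $F$ are the points of $F\cap L$. Moreover:
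\begin{enumerate}
\item If $(F,M)=(x^2-yz,x)$, there is a singular point outside $F$ if and only if $a=-L(1,0,0)^3$.
\item If $(F,M)=(x^2-yz,z)$ or $(xy,z)$, there is no singular point outside $F$.
\item If $(F,M)=(xy,x+y)$, there is a singular point on the line $x=y$.
\end{enumerate}
\end{lemm}

\begin{proof}
Euler's formula reads $f=xf_x+yf_y+zf_z$, so the singular points are the zeros of the gradient
\[
\nabla f=-aF\,\nabla F+L^3\,\nabla M .
\]
Since $\nabla M$ is a nonzero constant vector, this proves the first assertion. It also shows that $\nabla F$ is a multiple of $\nabla M$ at any singular point outside $F$. We have $\nabla(x^2-yz)=-(x,z,y)$ and $\nabla(xy)=(y,x,0)$. In case 1 the only candidate is $(1:0:0)$, where $\nabla f=(a+L(1,0,0)^3,0,0)$. In case 2 the only candidates are $(0:1:0)$ and $(0:0:1)$ respectively, and they lie on $F$. In case 3 the gradient restricts to $(L^3-ax^3)\cdot(1,1,0)$ on the line $x=y$, and so it has a zero there.
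\end{proof}

\begin{thm}\label{converse}
Every curve $C$ in $\mathcal C_0\cup\mathcal C_1\cup\mathcal C_2$ is admissible.
\end{thm}

\begin{proof}
The line $L$ is not a component of $F$, so it meets $F$ exactly at the two points \eqref{points}, and transversally. By Lemma \ref{jacobian} these are the only singularities of $C^{\Kb}$. Let $P$ be either of them, and work in the chart $z=1$. Then $F$ and $L$ are formal coordinates at $P$ over $\Kb$. Also $M/a$ is a unit, hence a square in $\Kb[[F,L]]$. So $P$ is a cusp.

The curve $C^{\Kb}$ is reduced because its singular locus is finite. It is irreducible because two components would meet at a point with more than one branch. Thus it is an integral quartic, non-hyperelliptic by Remark \ref{canonical}, of arithmetic genus $3$ and geometric genus $3-2=1$.

It remains to check that $C$ is regular at $P$. We have
\[
\dim_K\Ou_{C,P}/(F)=\dim_{\Kb}\Kb[[F,L]]/(F,L^3)=3=\deg P .
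\]
Therefore $\Ou_{C,P}/(F)=\mathbf k(P)$, that is, $F$ generates the maximal ideal of $\Ou_{C,P}$.
\end{proof}

\begin{thm}\label{normal}
Every admissible curve is $K$-isomorphic to a curve in $\mathcal C_0\cup\mathcal C_1\cup\mathcal C_2$.
\end{thm}

\begin{proof}
Embed the curve as a quartic $f=F^2+L^3M$, as in Proposition \ref{equation}. The conic $F$ is not a double line, since $F\cap L=\{P,Q\}$. As $f$ is irreducible, $M$ is nonzero and does not divide $F$. We first find coordinates over $K$ in which $(F,M)$ is, up to scalars, one of the pairs \eqref{pairs}.

Suppose that $F$ is smooth. Every line over $K$ meets it in $K$-rational points, because $K$ has no quadratic extension. Choose two distinct rational points of $F$ among which are all the points of $F\cap M$. Let $x=0$ be the line joining them, and let $y=0$ and $z=0$ be the tangents at them. After rescaling, $F=x^2-yz$. Up to a scalar and to exchanging $y$ and $z$, the line $M$ is $x$ or $z$.

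Suppose that $F$ is singular. Then it splits over $K$, and we may take $F=xy$. If $M$ passed through $(0:0:1)$, then rescaling $x$ and $y$ would give $M=x+y$. By Lemma \ref{jacobian}(3), one of $P$ and $Q$ would lie on $x=y$. Since it also lies on $xy=0$, it would be the rational point $(0:0:1)$, contradicting Proposition \ref{cusps}. Hence $x,y,M$ are independent, and we take $z=M$.

In all three cases the points of $F$ on $z=0$ are rational, so $P$ and $Q$ lie in the chart $z=1$. When $F=xy$, the line $L$ meets each component once, so each component contains one of them. Thus $P$ and $Q$ have the form \eqref{points}, and $t_1,t_2\in K^{1/3}\setminus K$ because both points have degree three. For $F=x^2-yz$ we have $t_1\neq t_2$ since $P\ne Q$. For $F=xy$ we obtain $t_1\ne t_2$ by changing the sign of $x$ if necessary.

It follows that $L$ is a $K^{1/3}$-multiple of the linear form in Definition \ref{families}. The cube of the multiplier lies in $K^*$. So, after division by a constant, $f$ is one of the three listed polynomials with $a\in K^*$. In the first case $a\neq-(t_1^2-t_2^2)^3$ by Lemma \ref{jacobian}(1), because $P$ and $Q$ are the only singular points.
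\end{proof}

\begin{Remark}
The geometric description of the families in \cite[Theorem 6.8]{BMS} can be read from \eqref{pairs} and \eqref{points}. In $\mathcal C_2$ each non-smooth point lies on a line over $K$. In $\mathcal C_0$ and $\mathcal C_1$ each lies on the conic $F$ but on no such line, since $1,t_i,t_i^2$ are linearly independent over $K$. The divisor $R$ of $C$ defined by $F=M=0$ satisfies $\operatorname{div}(F)=R+P+Q$ and $\operatorname{div}(M)=2R$. It is reduced in $\mathcal C_0$ and non-reduced in $\mathcal C_1$.
\end{Remark}

\subsection{Isomorphisms between the quartics}

After division by $a$, the equation of a member of one of the families becomes
\[
f=F^2+L^3M,\qquad L=Ax+By+Dz,
\]
with $(F,M)$ as in \eqref{pairs} and $A,B,D\in K^{1/3}$. We call $(A,B,D)$ the \emph{triple} of the curve.

\begin{thm}\label{iso}
Curves in different families $\mathcal C_i$ are not $K$-isomorphic. Two curves $C$ and $C'$ in the same family, with triples $(A,B,D)$ and $(A',B',D')$, are $K$-isomorphic if and only if their triples are related by one of the rows for that family in the table below, for some $\lambda,\mu\in K^*$, $\nu\in K$ and $\beta=\pm1$. The isomorphisms $C'\to C$ are exactly the corresponding maps $T$.
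\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
 & T(x,y,z) & (A',B',D')\\ \hline
\mathcal C_0 & (\beta x,\ \lambda y,\ \lambda^{-1}z) & (A,\ \beta\lambda B,\ \beta\lambda^{-1}D)\\
 & (\beta x,\ \lambda^{-1}z,\ \lambda y) & (A,\ \beta\lambda D,\ \beta\lambda^{-1}B)\\ \hline
\mathcal C_1 & \big(\beta(x-\nu z),\ \lambda(\nu x+y+\nu^2z),\ \lambda^{-1}z\big) &
\lambda^{-1/3}\big(\beta A+\lambda\nu B,\ \lambda B,\ \lambda\nu^2B-\beta\nu A+\lambda^{-1}D\big)\\ \hline
\mathcal C_2 & (\lambda x,\ \lambda^{-1}y,\ \mu z) & \mu^{1/3}(\lambda A,\ \lambda^{-1}B,\ \mu D)\\
 & (\lambda y,\ \lambda^{-1}x,\ \mu z) & \mu^{1/3}(\lambda^{-1}B,\ \lambda A,\ \mu D)
\end{array}
\]
\end{thm}

\begin{proof}
Let $C$ and $C'$ be members of any of the families, with equations $f=F^2+L^3M$ and $f'=F'^2+L'^3M'$. By Theorem \ref{converse} and its proof, these are expressions as in Proposition \ref{equation}. By Remark \ref{canonical}, an isomorphism $C'\to C$ is given by some $T\in\mathrm{GL}_3(K)$ with $f\circ T$ proportional to $f'$. Every element of $K$ is a fourth power, so we may rescale $T$ to obtain $f\circ T=f'$.

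By the uniqueness in Proposition \ref{equation}, $F\circ T=\pm F'$ and $M\circ T$ is proportional to $M'$. Multiplying $T$ by $\sqrt{-1}\in K$ changes this sign and preserves $f\circ T$. We may therefore assume that, for some $c\in K^*$,
\begin{equation}\label{stabilizer}
F\circ T=F',\qquad M\circ T=cM',\qquad L'=c^{1/3}\,L\circ T .
\end{equation}
Conversely, \eqref{stabilizer} implies $f\circ T=f'$.

The pairs \eqref{pairs} are a smooth conic with a secant, a smooth conic with a tangent, and a singular conic with a line. They are projectively inequivalent, so $C$ and $C'$ belong to the same family and $(F',M')=(F,M)$. We write $T=(X,Y,Z)$ and solve the first two equations of \eqref{stabilizer}.
\begin{itemize}
\item[$\mathcal C_0$:] Here $X=cx$ and $YZ=yz+(c^2-1)x^2$. The right side is reducible only if $c=\beta=\pm1$, and then $YZ=yz$.
\item[$\mathcal C_1$:] Here $Z=\lambda^{-1}z$ with $\lambda=c^{-1}$. Then $X^2\equiv x^2 \pmod z$, so $X=\beta(x-\nu z)$. It follows that $YZ=X^2-x^2+yz=z(\nu x+y+\nu^2z)$.
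\item[$\mathcal C_2$:] Here $Z=\mu z$ with $\mu=c$, and $XY=xy$.
\end{itemize}
By unique factorization, the solutions are exactly the maps $T$ in the table. The third equation of \eqref{stabilizer} gives the last column.
\end{proof}

The table is that of \cite[Theorem 6.14]{BMS}, whose parameters $(\lambda_1,\lambda_2)$ are $(\lambda\nu,\lambda)$ for $\mathcal C_1$ and $(\lambda,\mu)$ for $\mathcal C_2$.

\end{document}
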